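\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\CH}{\mathsf{CH}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\Lab}{\mathsf{Lab}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\non}{\mathsf{non}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\PPP}{\mathbb{P}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\bbbb}{\mathfrak{b}}
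\newcommand{\cccc}{\mathfrak{c}}
\newcommand{\dddd}{\mathfrak{d}}
\newcommand{\re}{{\upharpoonright}}

\begin{document}

\title{Universality and $\sigma$-continuity under $\dddd=\omega_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Assume that the dominating number $\dddd$ is $\omega_1$, and consider the following statements.
\begin{enumerate}
\item The Continuum Hypothesis holds.
\item There is a universal linear order of size $\omega_1$.
\item There is a universal separable metrizable space of size $\omega_1$.
\end{enumerate}
We will show that they are equivalent. By theorems of Shelah, neither (2) nor (3) implies (1) in $\ZFC$ alone. We will then show that the obstruction to (3) can disappear once spaces are cut into countably many pieces: it is consistent with $\dddd=\omega_1$ that every real function on a set of reals of size $\omega_1$ is $\sigma$-continuous. This solves a problem of Banakh, who asked whether there is always a function of size at most $\bbbb$ that is not $\sigma$-continuous. Finally, we will show that the least size of such a function can be arbitrarily large while $\bbbb=\omega_1$.
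\end{abstract}

\maketitle

\section{Introduction}

By \emph{space} we will mean separable metrizable space, except in the expression ``Hausdorff space''. Recall that $\bbbb$ is the least size of an unbounded subset of $\langle\omega^\omega,\leq^\ast\rangle$, that $\dddd$ is the least size of a cofinal one, and that $\cccc=2^\omega$. Recall that a poset is \emph{$\omega^\omega$-bounding} if every element of $\omega^\omega$ in the extension is dominated by one from the ground model. For the other cardinal characteristics, see \cite{blass}. This article is about the following notions.

\begin{definition}
A linear order of size $\kappa$ is \emph{universal} if it contains an isomorphic copy of every linear order of size at most $\kappa$. A space of size $\kappa$ is \emph{universal} if it contains a homeomorphic copy of every space of size at most $\kappa$.
\end{definition}

\begin{definition}
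A function between spaces is \emph{$\sigma$-continuous} if its domain is the union of countably many sets, on each of which it is continuous.
\end{definition}

\begin{definition}[Banakh]
The cardinal $\cccc_\sigma$ is the least size of a set $X\subseteq\RRR$ such that some $f:X\longrightarrow\RRR$ is not $\sigma$-continuous. The cardinal $\cccc_{\bar\sigma}$ is defined in the same way, except that the pieces must be closed in $X$.
\end{definition}

Universal orders and spaces of size $\omega_1$ exist under $\CH$. Shelah \cite{shelah} showed that a universal linear order of size $\omega_1$ is also consistent with $\neg\CH$. By contrast, Kojman and Shelah \cite{ks} proved that there is none in any regular cardinal strictly between $\omega_1$ and $\cccc$. Their proof applies to $\omega_1$ if a club guessing sequence is available, but the orders that it produces are not separable. In fact, club guessing cannot rule out a universal space: it is preserved by ccc forcing, and $\MA+\neg\CH$ yields a universal space of size $\omega_1$ by a theorem of Baldwin and Beaudoin \cite{bb}. Switzer \cite{switzer} proved that there is no such space in the Cohen and random models, and deduced from \cite{shelah} that there can be one when $\non(\MM)=\omega_1<\cccc$. For graphs, Shelah and Stepr\={a}ns \cite{ss} showed that universality at $\omega_1<\cccc$ is compatible with various values of $\bbbb$ and $\dddd$.

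These results leave open whether a universal order or space of size $\omega_1$ can exist when $\dddd=\omega_1<\cccc$. In Section 2, we will see that the answer is no in both cases (see Theorem \ref{mainzfc}). The counterexamples, which are sets of reals, will be constructed in Section 3.

The rest of the article concerns $\sigma$-continuity. Banakh \cite{banakh} proved that
$$
\mathfrak{p}\leq\cccc_{\bar\sigma}=\min\{\cccc_\sigma,\bbbb,\mathfrak{q}\}\leq\cccc_\sigma\leq\min\{\non(\MM),\non(\NN)\},
$$
where $\mathfrak{q}$ is the least $\kappa$ such that no $Q$-set has size $\kappa$. He asked whether $\cccc_\sigma\leq\bbbb$ (Problem 3 in \cite{banakh}), and whether $\cccc_{\bar\sigma}<\cccc_\sigma$ is consistent (the first part of Problem 1 in \cite{banakh}). In Section 4, we will answer both questions by showing that even $\dddd<\cccc_\sigma$ is consistent (see Theorem \ref{maincons}). In our model there is no universal space of size $\omega_1$, and yet all spaces of that size are piecewise homeomorphic. The closest earlier results that we know of are the model of Judah and Shelah \cite{jsq} with $\dddd=\omega_1$ and a $Q$-set, and the models of \cite{shelahnm} and \cite{rs}, in which every real function is continuous on a non-meager or non-null set respectively. The first deals with one specially chosen set, and the other two give a single large piece rather than a decomposition.

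Section 5 contains preliminaries, Section 6 introduces the poset, and Section 7 proves that it is proper and $\omega^\omega$-bounding. Finally, in Section 8, we will make $\cccc_\sigma$ arbitrarily large while keeping $\bbbb=\omega_1$.

\section{Universal orders and spaces}

The following theorem settles the existence of universal objects of size $\omega_1$ in every model of $\dddd=\omega_1$.

\begin{theorem}\label{mainzfc}
Assume $\dddd=\omega_1$. The following are equivalent.
\begin{enumerate}
\item\label{ch} $\CH$ holds.
\item\label{lo} There is a universal linear order of size $\omega_1$.
\item\label{po} There is a partial order of size $\omega_1$ that admits a strictly increasing map from every set of reals of size $\omega_1$.
\item\label{sp} There is a universal space of size $\omega_1$.
\item\label{ha} There is a Hausdorff space of size $\omega_1$ that admits a continuous injection from every set of reals of size $\omega_1$.
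\end{enumerate}
\end{theorem}
\begin{proof}
Under $\CH$, a saturated dense linear order of size $\omega_1$ witnesses (\ref{lo}), and $[0,1]^\omega$ witnesses (\ref{sp}). The implications $(\ref{lo})\rightarrow(\ref{po})$ and $(\ref{sp})\rightarrow(\ref{ha})$ are trivial. The implications $(\ref{po})\rightarrow(\ref{ch})$ and $(\ref{ha})\rightarrow(\ref{ch})$ follow from the case $\kappa=\omega_1$ of Theorem \ref{general}.
\end{proof}

In particular, there is no universal space of size $\omega_1$ in the Sacks model or in the Silver model. By the result of Shelah and Switzer mentioned above, the assumption $\dddd=\omega_1$ cannot be replaced by $\bbbb=\omega_1$, or by $\non(\MM)=\omega_1$. As in \cite{ks}, the result extends to all theories with the strict order property.

\begin{corollary}
Assume $\dddd=\omega_1<\cccc$. Then no countable complete theory with the strict order property has a universal model of size $\omega_1$.
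\end{corollary}
\begin{proof}
Some formula defines a partial order with infinite chains on the $n$-tuples of a model of the theory. By compactness, every linear order of size $\omega_1$ embeds in this partial order in some model of size $\omega_1$. A universal model would therefore witness condition (\ref{po}) of Theorem \ref{mainzfc}.
\end{proof}

\section{Sets of reals that do not embed}

Given an uncountable cardinal $\kappa$, let $\kappa^\ast$ be the least size of a cofinal subset of $\langle[\kappa]^{\leq\omega},\subseteq\rangle$. Recall that $\kappa^\ast\geq\kappa$, with equality whenever $\kappa<\aleph_\omega$.

\begin{theorem}\label{general}
Assume that $\dddd\leq\kappa$ and $\kappa^\ast<\cccc$. Let $\ZZ$ be a collection of fewer than $\cccc$ Hausdorff spaces and partial orders, each of size at most $\kappa$. Then there exists $Y\subseteq\RRR$ of size at most $\dddd$ that has no continuous injection into any of the spaces in $\ZZ$, and no strictly increasing map into any of the orders in $\ZZ$.
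\end{theorem}
\begin{proof}
Below, we will define sets $Y_r\subseteq\RRR$ of size at most $\dddd$, indexed by a family $\Aa$ of size $\cccc$. By Proposition \ref{hausdorff} and Proposition \ref{orders}, each member of $\ZZ$ rules out at most $\kappa^\ast$ values of $r$. Since $|\ZZ|\cdot\kappa^\ast<\cccc$, some $Y_r$ is as desired.
\end{proof}

In this section, we will identify the power set of $\omega$ with the Cantor set in $\RRR$, and we will write $\Fin=[\omega]^{<\omega}$. Fix a family $\DD\subseteq\omega^\omega$ of $\dddd$ strictly increasing functions such that for every $g\in\omega^\omega$ there exists $e\in\DD$ satisfying
$$
g(e(n))\leq e(n+1)\text{ for all but finitely many }n.
$$
To obtain $\DD$, take a dominating family of functions $u$ such that $u(k)>k$ for all $k$, and for each of them set $e(0)=0$ and $e(n+1)=u(e(n))$.

Fix an almost disjoint family $\Aa$ of size $\cccc$ consisting of infinite subsets of $\{4n:n\in\omega\}$. Given $r\in\Aa$, let $r^+=\{n\in\omega:|n-m|\leq 1\text{ for some }m\in r\}$, and notice that the sets $r^+$ are almost disjoint as well. Choose reals $t_\alpha$ for $\alpha<\omega_1$ in distinct cosets of the subgroup of $\RRR$ generated by $\Fin$, so that the translates $\Fin+t_\alpha$ are pairwise disjoint. Define
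$$
X_r=\Fin\cup\{e[r]:e\in\DD\}\quad\text{and}\quad Y_r=\bigcup_{\alpha<\omega_1}(X_r+t_\alpha).
$$
We will say that a map from $X_r$ to a Hausdorff space is \emph{faithful} if it is injective on $\Fin$ and continuous at every point of $\Fin$.

The next lemma attaches an invariant to each point of the target, in the spirit of \cite{ks}. The invariant does not determine $r$, but it is an infinite set that is almost contained in $r^+$. Counting an almost disjoint family through infinite subsets of its members is the device used by Medini and Zdomskyy to show that uncountable completely Baire spaces have size $\cccc$ (see Theorem 9.9 in \cite{mz}).

\begin{lemma}\label{key}
Let $Z$ be a Hausdorff space, and let $W\subseteq Z$ be countable. There are at most $|Z|\cdot\dddd$ sets $r\in\Aa$ for which some faithful $f:X_r\longrightarrow Z$ satisfies $f[\Fin]\subseteq W$.
\end{lemma}
\begin{proof}
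We can assume that $W$ is infinite. Let $\{w_i:i\in\omega\}$ be an injective enumeration of $W$. For $i\neq j$, fix disjoint open sets $V_{ij}\ni w_i$ and $V_{ji}\ni w_j$. Let $V_i^k=\bigcap\{V_{ij}:j<k,\ j\neq i\}$, where the empty intersection is $Z$. These are neighborhoods of $w_i$ that decrease with $k$, and $V_i^k\cap V_j^k=\varnothing$ for distinct $i,j<k$. Given $z\in Z$ and $e\in\DD$, define
$$
\Phi(z,e)=\Big\{n\in\omega:z\notin\bigcup_{i<e(n)}V_i^{e(n+1)}\Big\}.
$$
An infinite set is almost contained in at most one $r^+$. So it will be enough to show that for every $r$ as in the statement there are $z$ and $e$ such that $\Phi(z,e)$ is infinite and almost contained in $r^+$.

Fix such an $r$ and a corresponding $f$. Define the injection $\iota:\Fin\longrightarrow\omega$ by $f(s)=w_{\iota(s)}$. By continuity at the points of $\Fin$, for every $k$ there exists $g(k)\geq k$ such that the following conditions hold for each $s\subseteq k$.
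\begin{enumerate}
\item\label{index} $\iota(s)<g(k)$.
\item\label{modulus} $f(x)\in V^k_{\iota(s)}$ whenever $x\in X_r$ and $x\cap g(k)=s$.
\end{enumerate}
Pick $e\in\DD$ such that $g(e(n))\leq e(n+1)$ for all but finitely many $n$. Let $x=e[r]$ and $z=f(x)$.

Let $n\notin r^+$ be sufficiently large, and set $s_n=x\cap e(n+2)$. Since $n-1,n,n+1\notin r$, we have $s_n\subseteq e(n-1)$. Applying (\ref{index}) with $k=e(n-1)$ and (\ref{modulus}) with $k=e(n+1)$ gives
\begin{equation}\tag{$\ast$}
\iota(s_n)<e(n)\quad\text{and}\quad z\in V^{e(n+1)}_{\iota(s_n)}.
\end{equation}
Hence $n\notin\Phi(z,e)$. This shows that $\Phi(z,e)$ is almost contained in $r^+$.

Now suppose that $\Phi(z,e)$ is finite. Then for every large $n$ there is a unique $i_n<e(n)$ such that $z\in V_{i_n}^{e(n+1)}$. Both $i_n$ and $i_{n+1}$ are smaller than $e(n+1)$, and $z\in V_{i_{n+1}}^{e(n+2)}\subseteq V_{i_{n+1}}^{e(n+1)}$. Therefore $i_n=i_{n+1}$, so the sequence of the $i_n$ is eventually constant. On the other hand, no $n$ of the form $4l+2$ belongs to $r^+$, so $(\ast)$ gives $i_n=\iota(s_n)$ for all large $n$ of this form. As $x$ is infinite, these $s_n$ take infinitely many values. This contradicts the injectivity of $\iota$.
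\end{proof}

\begin{proposition}\label{hausdorff}
Let $\kappa\geq\dddd$, and let $Z$ be a Hausdorff space of size at most $\kappa$. There are at most $\kappa^\ast$ sets $r\in\Aa$ for which a faithful map $X_r\longrightarrow Z$ exists. In particular, at most $\kappa^\ast$ of the sets $Y_r$ have a continuous injection into $Z$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{key} to each member of a cofinal subset of $[Z]^{\leq\omega}$ of size at most $\kappa^\ast$. For the second statement, observe that $Y_r$ contains a translate of $X_r$.
\end{proof}

\begin{proposition}\label{orders}
Let $\kappa\geq\dddd$, and let $P$ be a partial order of size at most $\kappa$. There are at most $\kappa^\ast$ sets $r\in\Aa$ for which a strictly increasing map $Y_r\longrightarrow P$ exists.
\end{proposition}
\begin{proof}
Fix a cofinal $\WW\subseteq[P]^{\leq\omega}$ of size at most $\kappa^\ast$. For $W\in\WW$, define $\pi_W:P\longrightarrow 2^W$ by setting $\pi_W(z)(w)=1$ if and only if $w\leq z$. Let $Z_W=\pi_W[P]$, viewed as a subspace of $2^W$. By Proposition \ref{hausdorff}, it will be enough to show that if $\varphi:Y_r\longrightarrow P$ is strictly increasing then $X_r$ has a faithful map into some $Z_W$.

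Let $Q\subseteq Y_r$ consist of a countable dense set, together with the countably many points that have an immediate predecessor in $Y_r$. Then for all $y<y'$ in $Y_r$ there exists $q\in Q$ such that $y<q\leq y'$. Pick $W\in\WW$ containing $\varphi[Q]$, and let $\psi=\pi_W\circ\varphi$. For $y$, $y'$ and $q$ as above, $\psi(y)$ and $\psi(y')$ differ at $\varphi(q)$. So $\psi$ is injective.

Each coordinate of $\psi$ is a monotone function from $Y_r$ to $\{0,1\}$, hence it has at most one point of discontinuity. It follows that $\psi$ is continuous at all but countably many points. Therefore, there exists $\alpha<\omega_1$ such that $\psi$ is continuous at every point of $\Fin+t_\alpha$. The map $x\mapsto\psi(x+t_\alpha)$ is faithful.
\end{proof}

\section{Countable decompositions}

The sets $X_r$ are the union of a countable set and a set of size $\dddd$, and the proof of Lemma \ref{key} depends on how the second part approaches the first. One might expect that a cleverer construction would survive the decomposition into countably many arbitrary pieces. The following theorem shows that this is not the case.

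\begin{theorem}\label{maincons}
If $\ZFC$ is consistent, then so is
$$
\ZFC\ +\ \cccc_{\bar\sigma}=\bbbb=\dddd=\omega_1\ +\ \cccc_\sigma=\cccc=\omega_2.
$$
\end{theorem}
\begin{proof}
We will use the following standard facts (see Sections 2 and 3 of \cite{abraham}). Assume $\GCH$, and consider a countable support iteration of length $\omega_2$ whose iterands are forced to be proper, $\omega^\omega$-bounding and of size at most $\omega_1$. Then the limit is proper, $\omega^\omega$-bounding and $\omega_2$-cc, and it forces $\cccc\leq\omega_2$. Furthermore, every intermediate extension satisfies $\CH$ and $2^{\omega_1}=\omega_2$, and every set of $\omega_1$ reals in the final model belongs to an intermediate extension.

By Theorem \ref{onestep} and the usual bookkeeping, we can choose the iterands so that every partial function from $2^\omega$ to $2^\omega$ of size $\omega_1$ in the final model is made $\sigma$-continuous at some stage. It clearly remains $\sigma$-continuous afterwards. The final model satisfies $\dddd=\omega_1$ because the iteration is $\omega^\omega$-bounding. Sierpi\'nski and Zygmund \cite{sz} constructed a function on $2^\omega$ that is not continuous on any set of size $\cccc$, and such a function is not $\sigma$-continuous. Hence $\cccc=\omega_2$. Every space of size less than $\cccc$ is zero-dimensional, so it embeds in $2^\omega$. Therefore $\cccc_\sigma=\omega_2$. Finally, $\cccc_{\bar\sigma}\leq\bbbb$ by \cite{banakh}.
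\end{proof}

\begin{corollary}
It is consistent that there is no universal space of size $\omega_1$, while for every bijection $f:X\longrightarrow Y$ between spaces of size $\omega_1$ there is a countable partition of $X$ on each piece of which $f$ is a topological embedding.
\end{corollary}
\begin{proof}
Work in the model of Theorem \ref{maincons}. The first statement follows from Theorem \ref{mainzfc}. For the second, refine the decompositions that witness the $\sigma$-continuity of $f$ and $f^{-1}$.
\end{proof}

\section{Preliminaries about finite approximations}

From now on, fix $X\subseteq 2^\omega$ and $h_0:X\longrightarrow 2^\omega$. Given $x\in X$, let $I_x=\{0^i{}^\frown 1^\frown x:i\in\omega\}$. We will refer to these pairwise disjoint sets as \emph{blocks}. Let $A$ be their union, and let $h:A\longrightarrow 2^\omega$ take the constant value $h_0(x)$ on $I_x$. Given $s\in 2^{<\omega}$, let $[s]=\{x\in 2^\omega:s\subseteq x\}$. We will say that $y$ is \emph{separated from $E\subseteq 2^\omega$ at level $k$} if $y\re k\neq x\re k$ for all $x\in E$.

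A \emph{state} is a quadruple $a=\langle k_a,H_a,S_a,L_a\rangle$, where $k_a\in\omega$, $H_a$ is a partial function from $2^{<k_a}$ to $2^{<\omega}$, and $S_a\subseteq 2^\omega$ and $L_a\subseteq A$ are disjoint finite sets. Given states $a,b$ and $x\in 2^\omega$, let
$$
\Lab(x,a,b)=\{H_b(x\re l):k_a\leq l<k_b\text{ and }x\re l\in\dom(H_b)\}.
$$
These are the \emph{labels} that $x$ receives between $a$ and $b$. They depend only on $x\re k_b$. We will say that $b$ \emph{extends} $a$, and write $b\leq a$, if the following conditions hold.
\begin{itemize}
\item $k_a\leq k_b$, $H_b\re 2^{<k_a}=H_a$, $S_a\subseteq S_b$ and $L_a\subseteq L_b$.
\item If $x\in S_a$ then $\Lab(x,a,b)=\varnothing$.
\item If $x\in L_a$ then every element of $\Lab(x,a,b)$ is an initial segment of $h(x)$.
\end{itemize}
Notice that $\Lab(x,a,c)=\Lab(x,a,b)\cup\Lab(x,b,c)$ whenever $c\leq b\leq a$. Denote by $\PPP$ the poset of all states. We will write $a+(E,F)=\langle k_a,H_a,S_a\cup E,L_a\cup F\rangle$. A state $a$ is \emph{separated} if distinct points of $S_a\cup L_a$ have distinct restrictions to $k_a$. Every state can be made separated by increasing $k_a$.

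A \emph{task} is one of the following sets, where $x\in 2^\omega$, $m\in\omega$ and $I$ is a block.
\begin{itemize}
\item $R_{x,m}=\{a\in\PPP:x\in S_a,\text{ or }x\in L_a\text{ and }|H_a(x\re l)|\geq m\text{ for some }l\}$.
\item $R_I=\{a\in\PPP:L_a\cap I\neq\varnothing\}$.
\end{itemize}

\begin{lemma}\label{dense}
Every task is open and dense in $\PPP$.
\end{lemma}
\begin{proof}
Openness is clear. Let $a\in\PPP$. To meet $R_I$, add to $L_a$ a point of $I\setminus(S_a\cup L_a)$. To meet $R_{x,m}$ when $x\notin L_a$, add $x$ to $S_a$. When $x\in L_a$, pick a level $l\geq k_a$ at which $x$ is separated from the other points of $S_a\cup L_a$, and consider $\langle l+1,H_a\cup\{\langle x\re l,h(x)\re m\rangle\},S_a,L_a\rangle$.
\end{proof}

\begin{lemma}\label{filter}
Assume that, in some extension of the universe, $g\subseteq\PPP$ is a directed set that meets every task of the ground model. Then $h_0$ is $\sigma$-continuous in that extension.
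\end{lemma}
\begin{proof}
Let $H=\bigcup_{a\in g}H_a$ and $L^k=\bigcup\{L_a:a\in g\text{ and }k_a\leq k\}$. If $x\in L^k$ then, by directedness, $H(x\re l)$ is an initial segment of $h(x)$ whenever $l\geq k$ and it is defined. These initial segments have unbounded length, because $g$ meets every $R_{x,m}$. Given $m$, pick $l\geq k$ such that $|H(x\re l)|\geq m$. Then $h(x')\re m=h(x)\re m$ for all $x'\in L^k\cap[x\re l]$. So $h\re L^k$ is continuous.

It follows that $h_0$ is continuous on each of the sets $\{x\in X:0^i{}^\frown 1^\frown x\in L^k\}$. These sets cover $X$ because $g$ meets every $R_I$.
\end{proof}

\section{A bounding poset}

The poset $\PPP$ makes $h_0$ $\sigma$-continuous, but it adds Cohen reals. We will force with suitable subsets of $\PPP$ instead. Throughout this section and the next one, we will assume $\CH$.

\begin{theorem}\label{onestep}
There exists a proper $\omega^\omega$-bounding poset of size at most $\omega_1$ that forces $h_0$ to be $\sigma$-continuous.
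\end{theorem}
\begin{proof}
Consider the poset $\SSS$ of Definition \ref{conditions}. It is non-empty by Lemma \ref{top}, and it forces $h_0$ to be $\sigma$-continuous by Lemma \ref{generic} and Lemma \ref{filter}. The condition $q$ given by Proposition \ref{fusion} is $M$-generic, so $\SSS$ is proper. If $\dot{f}\in M$ is a name for an element of $\omega^\omega$, then $q$ allows only finitely many values for each $\dot{f}(n)$, so $\SSS$ is $\omega^\omega$-bounding. By the last statement of Proposition \ref{fusion}, $\SSS$ has a dense subset of size at most $\cccc=\omega_1$.
\end{proof}

Fix a well-order $\prec$ of $2^\omega$ of type $\omega_1$. We will say that $B\subseteq 2^\omega$ is \emph{tame} if it is closed and every $y\in B$ has a neighborhood $V$ such that $y$ is the $\prec$-largest element of $B\cap V$. In this case, for every $y\in 2^\omega$ and every sufficiently large $m$, all points of $B\cap[y\re m]$ are $\preceq y$. Finite sets are tame.

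\begin{definition}\label{fork}
Let $p\subseteq\PPP$ and $n\geq 1$. An \emph{$n$-fork} of $p$ is a quadruple $\langle b,U,B,C\rangle$, where $b\in p$, $k_b\geq n$, $U\subseteq 2^\omega\setminus L_b$ is clopen in $2^\omega$, $B$ is tame, $C\subseteq 2^\omega$ is countable, and the following conditions hold.
\begin{enumerate}
\item[(F1)] If $E\subseteq U$ and $F\subseteq(U\cap A)\setminus C$ are disjoint and $|E\cup F|\leq n$, then $b+(E,F)$ is a state that belongs to $p$.
\item[(F2)] Let $E\subseteq U$ with $|E|\leq n$, let $t\in 2^{\leq n}$, and let $y\in 2^\omega\setminus B$ be separated from $E$ at level $k_b$. Then there exists $c\in p$ such that $c\leq b+(E,\varnothing)$, $y\in S_c$, and, in case $y\in U$, $\Lab(y,b,c)=\{t\}$.
\end{enumerate}
\end{definition}

Informally, at a fork we can protect any few points of $U$ from further labels, and we can give a label of our choice to any point of $U$ outside the exceptional set $B$.

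\begin{definition}\label{conditions}
Let $\SSS$ consist of all non-empty $p\subseteq\PPP$ that satisfy the following conditions, ordered by inclusion.
\begin{enumerate}
\item[(C0)] If $b\in p$ and $b\leq a$ then $a\in p$.
\item[(C1)] For every $a\in p$ and every task $R$ there exists $b\in p\cap R$ such that $b\leq a$.
\item[(C2)] For every $a\in p$ and every $n\geq 1$ there exists an $n$-fork $\langle b,U,B,C\rangle$ of $p$ such that $b\leq a$ and $S_a\subseteq U$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{top}
$\PPP\in\SSS$.
\end{lemma}
\begin{proof}
By Lemma \ref{dense}, only (C2) needs to be checked. Given $a$ and $n$, obtain a separated $b$ with $k_b\geq n$ by increasing $k_a$. Let $U=2^\omega\setminus\bigcup_{x\in L_b}[x\re k_b]$, $B=S_b\cup L_b$ and $C=S_b$. Then $S_a\subseteq U$ and (F1) holds. Given $E$, $t$ and $y$ as in (F2), pick a level $l\geq k_b$ at which $y$ is separated from $B\cup E$, and let $c=\langle l+1,H_b\cup\{\langle y\re l,t\rangle\},S_b\cup E\cup\{y\},L_b\rangle$.
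\end{proof}

Given $a\in p\in\SSS$, let $p[a]$ be the set of all states that have a common extension with $a$ in $p$.

\begin{lemma}\label{restrict}
Let $a\in p\in\SSS$.
\begin{enumerate}
\item\label{iscond} $p[a]\in\SSS$ and $p[a]\subseteq p$.
\item\label{below} If $q\in\SSS$ and $q\subseteq p[a]$, then every $b\in q$ has a common extension with $a$ in $q$.
\item\label{predense} If $q,p_0,\ldots,p_n\in\SSS$ and $q\subseteq p_0\cup\cdots\cup p_n$, then $\{p_0,\ldots,p_n\}$ is predense below $q$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (\ref{iscond}), notice that every element of $p[a]$ has an extension $d\in p$ with $d\leq a$, and that all extensions of $d$ in $p$ belong to $p[a]$.

For (\ref{below}), use (C1) and (C2) to find $b'\leq b$ in $q$ such that $k_{b'}\geq k_a$ and $S_a\cup L_a\subseteq S_{b'}\cup L_{b'}$. Let $d$ be a common extension of $a$ and $b'$. Since $S_d\cap L_d=\varnothing$, we have $S_a\subseteq S_{b'}$ and $L_a\subseteq L_{b'}$. Since $H_{b'}=H_d\re 2^{<k_{b'}}$ and $d\leq a$, it follows that $b'\leq a$.

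For (\ref{predense}), let $q'\in\SSS$ be a subset of $q$. We claim that $q'[b]\subseteq p_i$ for some $b\in q'$ and $i\leq n$. Otherwise, by (C0), for every $i$ each element of $q'$ would have an extension in $q'\setminus p_i$. Extending $n+1$ times would yield an element of $q'$ that belongs to no $p_i$.
\end{proof}

\begin{lemma}\label{generic}
Let $G$ be an $\SSS$-generic filter. Then
$$
g=\{a\in\PPP:p[a]\in G\text{ for some }p\in\SSS\text{ with }a\in p\}
$$
is directed and meets every task of the ground model.
\end{lemma}
\begin{proof}
By (C1), for every task $R$ the conditions $p[a]$ with $a\in p\cap R$ are dense. Now assume that $p[a],p'[a']\in G$, and let $q\in G$ be below both. By Lemma \ref{restrict}(\ref{below}), the conditions $q'[b]$ with $b\in q'$ and $b\leq a,a'$ are dense below $q$. So $g$ contains a common extension of $a$ and $a'$.
\end{proof}

\section{The fusion argument}

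This section is devoted to the proof of the following result.

\begin{proposition}\label{fusion}
Let $\theta$ be a sufficiently large regular cardinal, let $M$ be a countable elementary submodel of $\mathsf{H}(\theta)$ containing $h_0$, $\prec$ and $\SSS$, and let $p\in\SSS\cap M$. Then there exists $q\in\SSS$ below $p$ such that every dense open $D\subseteq\SSS$ that belongs to $M$ has a finite subset that is contained in $M$ and predense below $q$. Furthermore, $q$ belongs to a family of size at most $\cccc$ that does not depend on $M$ or $p$.
\end{proposition}

Finiteness will come from compactness, as in Miller's analysis of eventually different forcing in \cite{miller}. The difficulty is that a point outside of $M$ has to receive infinitely many labels, while it might stay close to the exceptional sets at every step. Tameness is what rules this out.

Enumerate as $\{D_j:j\in\omega\}$ the dense open subsets of $\SSS$ that belong to $M$, and as $\{R_j:j\in\omega\}$ the tasks that belong to $M$. Notice that $M\cap 2^\omega$ is an initial segment of $\prec$, and that every block is either disjoint from $M$ or an element of $M$.

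We will construct a finitely branching tree $T$ without terminal nodes. The height of $\sigma\in T$ will be denoted by $|\sigma|$. Each $\sigma$ will carry a condition $p_\sigma$, a $(|\sigma|+1)$-fork $\langle b_\sigma,U_\sigma,B_\sigma,C_\sigma\rangle$ of $p_\sigma$ and a number $m_\sigma$, all in $M$. We will write $k_\sigma$ for $k_{b_\sigma}$, and $\Lab(x,\sigma,\tau)$ for $\Lab(x,b_\sigma,b_\tau)$. The root carries $p$, any $1$-fork of $p$ in $M$, and the number $0$.

Assume that $\sigma$ has been constructed, and let $j=|\sigma|$. A \emph{request at $\sigma$} is a triple $\rho=\langle\bar{x},y,t\rangle$, where $\bar{x}$ is a tuple of at most $j$ points of $U_\sigma$, $y\in 2^\omega$ and $t\in 2^{\leq j}$. The requests at $\sigma$ form a non-empty compact space. Given $\rho$, let $E$ be the set of entries of $\bar{x}$. We will say that $\rho$ is \emph{active} if $y\notin B_\sigma$ and $y$ is separated from $E$ at level $k_\sigma$, and that it is \emph{passive} otherwise. For each $\rho$, make the following choices.
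\begin{itemize}
\item If $\rho$ is active, let $c_\rho\in p_\sigma$ be given by (F2) for $E$, $t$ and $y$. If $\rho$ is passive, let $c_\rho=b_\sigma+(E\cup(\{y\}\cap U_\sigma),\varnothing)$, which belongs to $p_\sigma$ by (F1).
\item Pick $p_\rho\in D_j$ below $p_\sigma[c_\rho]$.
\item Using Lemma \ref{restrict}(\ref{below}), (C1) and (C2), pick a $(j+2)$-fork $\langle b_\rho,U_\rho,B_\rho,C_\rho\rangle$ of $p_\rho$ such that $b_\rho\leq c_\rho$, $b_\rho\in R_j$ and $S_{c_\rho}\subseteq U_\rho$.
\item Pick $m_\rho\geq\max\{m_\sigma,k_{b_\rho}\}$ such that $U_\sigma$ and $U_\rho$ are unions of sets $[s]$ with $|s|=m_\rho$, and all points of $B_\rho\cap[y\re m_\rho]$ are $\preceq y$.
\end{itemize}
We will say that $\rho$ \emph{covers} the request $\langle\bar{x}',y',t'\rangle$ if $t'=t$, the tuples $\bar{x}'$ and $\bar{x}$ have the same length, and each of $y'$ and the entries of $\bar{x}'$ agrees up to $m_\rho$ with the corresponding point of $\rho$. The set of requests covered by $\rho$ is a neighborhood of $\rho$. Hence finitely many $\rho$ suffice to cover all requests at $\sigma$. By elementarity, these $\rho$ and their data can be taken in $M$. For each of them, give $\sigma$ an immediate successor $\tau$ carrying the data of $\rho$, and let $y_\tau\in M$ be the second coordinate of $\rho$. We will apply the words active, passive and covers to $\tau$ as well. This concludes the construction of $T$.

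Observe that if $\tau$ is strictly above $\sigma$ then $p_\tau\subseteq p_\sigma$, $b_\tau\leq b_\sigma$ and $S_{b_\sigma}\subseteq U_\tau$. Also observe that $b_\tau\in R_j$ whenever $|\tau|>j$.

\begin{lemma}\label{step}
Let $\tau$ be an immediate successor of $\sigma$ that covers the request $\langle\bar{x},y,t\rangle$.
\begin{enumerate}
\item\label{protect} If $x$ is an entry of $\bar{x}$, then $x\in U_\tau$ and $\Lab(x,\sigma,\tau)=\varnothing$.
\item\label{passive} If $\tau$ is passive and $y\in U_\sigma$, then $y\in U_\tau$ and $\Lab(y,\sigma,\tau)=\varnothing$.
\item\label{active} If $\tau$ is active then $y\in U_\tau$. If in addition $y\in U_\sigma$, then $\Lab(y,\sigma,\tau)=\{t\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the request $\rho$ that defines $\tau$, this follows from the choice of $c_\rho$, since $b_\tau\leq c_\rho$ and $S_{c_\rho}\subseteq U_\tau$. Membership in $U_\sigma$, membership in $U_\tau$ and the labels received between $\sigma$ and $\tau$ depend only on the restriction of a point to $m_\tau$. So the statements transfer to every request that $\rho$ covers.
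\end{proof}

\begin{lemma}\label{steer}
Let $\sigma\in T$, and let $N\subseteq 2^\omega\setminus M$ be finite. There exists a tame set $B(\sigma,N)$ with $N\subseteq B(\sigma,N)\subseteq N\cup M$ that has the following property. Assume that $N\subseteq K\subseteq U_\sigma$, $|K|\leq|\sigma|$, $t\in 2^{\leq|\sigma|}$, and that $y\in 2^\omega\setminus B(\sigma,N)$ is separated from $K\setminus N$ at level $k_\sigma$. Then there exists $\tau$ strictly above $\sigma$ such that the following conditions hold.
\begin{itemize}
\item $K\cup\{y\}\subseteq U_\tau$.
\item $\Lab(x,\sigma,\tau)=\varnothing$ for all $x\in K$.
\item If $y\in U_\sigma$ then $\Lab(y,\sigma,\tau)=\{t\}$.
\end{itemize}
\end{lemma}
\begin{proof}
Consider the infinite paths $\sigma=\sigma_0,\sigma_1,\ldots$ through $T$. They form a compact metrizable space, because $T$ is finitely branching. Given such a path, write $y_i=y_{\sigma_{i+1}}$ and $m_i=m_{\sigma_{i+1}}$. We will say that the path \emph{chases} $y\in 2^\omega$ if the following conditions hold for every $i$.
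\begin{enumerate}
\item[(a)] $y\re m_i=y_i\re m_i$.
\item[(b)] $y_i\in B_{\sigma_i}$, or $y$ is not separated from $N$ at level $k_{\sigma_i}$.
\end{enumerate}
This is a closed relation between paths and points. Therefore
$$
B=B(\sigma,N)=N\cup\{y\in 2^\omega:\text{some path chases }y\}
$$
is closed. The main observation is the following.
\begin{enumerate}
\item[$(\dagger)$] If a path chases $y$, and $y$ is separated from $N$ at level $k_{\sigma_l}$, then $y_l\succeq y_{l+1}\succeq\cdots$, and $y_i=y$ for all large $i$.
\end{enumerate}
To see this, let $i\geq l$. Then $y_{i+1}\in B_{\sigma_{i+1}}$ by (b), and $y_{i+1}\in[y_i\re m_i]$ by (a), since $m_{i+1}\geq m_i$. So $y_{i+1}\preceq y_i$ by the choice of $m_i$. Since $\prec$ is a well-order, the sequence is eventually constant. Its final value is $y$ by (a), because $m_i\to\infty$.

It follows from $(\dagger)$ that $B\subseteq N\cup M$. Next, we will show that $B$ is tame. If $y\in N$ then $y$ is $\prec$-above every point of $M\cap 2^\omega$, so any neighborhood of $y$ that misses $N\setminus\{y\}$ will do. Now let $y\in B\setminus N$, and suppose that there are points $z_n\in B\setminus N$ converging to $y$ such that $z_n\succ y$. For each $n$, pick a path that chases $z_n$. By passing to a subsequence, we can assume that these paths converge. Their limit $\sigma_0,\sigma_1,\ldots$ chases $y$. By $(\dagger)$, there exists $l$ such that $y$ is separated from $N$ at level $k_{\sigma_l}$ and $y_l=y$. For large $n$, the path that chases $z_n$ passes through $\sigma_{l+1}$, and $z_n\re k_{\sigma_l}=y\re k_{\sigma_l}$. Applying $(\dagger)$ to $z_n$ gives $z_n\preceq y_l=y$, which is a contradiction.

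Finally, let $K$, $t$ and $y$ be as in the statement, and let $\bar{x}$ enumerate $K$. Starting from $\sigma_0=\sigma$, let $\sigma_{i+1}$ be an immediate successor of $\sigma_i$ that covers $\langle\bar{x},y,t\rangle$. This triple remains a request by Lemma \ref{step}(\ref{protect}). Condition (a) holds for every $i$. If $\sigma_{i+1}$ is passive, then either $y_i\in B_{\sigma_i}$ or $y$ is not separated from $K$ at level $k_{\sigma_i}$, since $m_i\geq k_{\sigma_i}$. As $y$ is separated from $K\setminus N$ at that level, condition (b) holds for $i$. Since no path chases $y$, some $\sigma_{i+1}$ must be active. By Lemma \ref{step}, the first such node is the desired $\tau$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fusion}]
We will say that $\langle\sigma,E,F\rangle$ is \emph{good} if $\sigma\in T$, the sets $E\subseteq U_\sigma$ and $F\subseteq(U_\sigma\cap A)\setminus M$ are disjoint, and $|E\cup F|\leq|\sigma|$. In this case, let $b(\sigma,E,F)=b_\sigma+(E,F)$. Since $C_\sigma\subseteq M$, this state belongs to $p_\sigma$ by (F1). Define
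$$
q=\{a\in\PPP:b(\sigma,E,F)\leq a\text{ for some good }\langle\sigma,E,F\rangle\}.
$$
Then $q$ is a non-empty subset of $p$ that satisfies (C0). It is determined by the countable sets $M\cap 2^\omega$ and $\{\langle|\sigma|,b_\sigma,U_\sigma\rangle:\sigma\in T\}$, which proves the last statement of the proposition.

By Lemma \ref{step}(\ref{protect}), whenever $\langle\sigma,E,F\rangle$ is good, $\sigma$ has an immediate successor $\tau$ such that $\langle\tau,E,F\rangle$ is good and $b(\tau,E,F)\leq b(\sigma,E,F)$. We will refer to this as \emph{climbing}. By climbing, we see that
$$
q\subseteq\bigcup\{p_\tau:|\tau|=j+1\}
$$
for every $j$. The right-hand side is a finite union of elements of $D_j\cap M$. So, by Lemma \ref{restrict}(\ref{predense}), it only remains to show that $q$ satisfies (C1) and (C2).

Fix $a\in q$, and pick a good $\langle\sigma_0,E_0,F\rangle$ such that $b(\sigma_0,E_0,F)\leq a$. Climb to a node $\sigma$ strictly above $\sigma_0$, high enough that $b_\sigma\in R_{x,0}$ for every $x\in E_0\cap M$. These points belong to $U_\sigma$, which misses $L_{b_\sigma}$, so they belong to $S_{b_\sigma}$. Let $E=E_0\setminus M$ and $N=E\cup F$. Then
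$$
b(\sigma,E,F)\leq a,\qquad N\cap M=\varnothing,\qquad S_a\subseteq S_{b_{\sigma_0}}\cup E_0\subseteq U_\sigma.
$$
By climbing further, we can make $|\sigma|$ as large as we wish while keeping $E$, $F$ and these three properties.

First we will check (C1). If the given task belongs to $M$, then it contains $b(\sigma,E,F)$ as soon as $|\sigma|$ is large enough. Otherwise, one of the following cases applies.
\begin{itemize}
\item The task is $R_{y,m}$, where $y\in E$. Then it contains $b(\sigma,E,F)$.
\item The task is $R_{y,m}$, where $y\notin M\cup N$. Apply Lemma \ref{steer} with $K=N$ and $t=\varnothing$ to obtain $\tau$. Then $\langle\tau,E\cup\{y\},F\rangle$ is good, and its state extends $b(\sigma,E,F)$ and belongs to $R_{y,m}$.
\item The task is $R_{y,m}$, where $y\in F$. Assume that $|\sigma|\geq m$. Apply Lemma \ref{steer} with $N\setminus\{y\}$ in place of both $N$ and $K$, and with $t=h(y)\re m$. The only label that $y$ receives between $\sigma$ and the resulting $\tau$ is $h(y)\re m$. So $\langle\tau,E,F\rangle$ is good, and its state extends $b(\sigma,E,F)$ and belongs to $R_{y,m}$.
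\item The task is $R_I$, where $I\cap M=\varnothing$. Pick $y\in I\setminus N$, and apply Lemma \ref{steer} with $K=N$ and $t=\varnothing$ to obtain $\tau$. Then $\langle\tau,E,F\cup\{y\}\rangle$ is good, and its state extends $b(\sigma,E,F)$ and belongs to $R_I$.
\end{itemize}

Next, we will check (C2) for a given $n\geq 1$. Since $S_a\cap F=\varnothing$, we can assume that $|\sigma|\geq|N|+n$ and that every point of $S_a$ is separated from $F$ at level $k_\sigma$. Let
$$
b=b(\sigma,E,F),\quad U=U_\sigma\setminus\bigcup_{x\in F}[x\re k_\sigma],\quad B=B(\sigma,N),\quad C=(M\cap 2^\omega)\cup E.
$$
Then $b\leq a$, $k_b\geq n$, $S_a\subseteq U$ and $U\cap L_b=\varnothing$. If $E'$ and $F'$ are as in (F1), then $\langle\sigma,E\cup E',F\cup F'\rangle$ is good and its state is $b+(E',F')$. So (F1) holds. If $E'$, $t$ and $y$ are as in (F2), apply Lemma \ref{steer} with $K=N\cup E'$ to obtain $\tau$. Since $y\notin B$, we have $y\notin F$. So $\langle\tau,E\cup E'\cup\{y\},F\rangle$ is good, and its state is the $c$ required by (F2). In conclusion, $\langle b,U,B,C\rangle$ is an $n$-fork of $q$.
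\end{proof}

\section{Making the continuum large}

The proof of Theorem \ref{maincons} only gives $\cccc=\omega_2$. If one is content with $\bbbb=\omega_1$, then the poset $\PPP$ of Section 5 can be iterated with finite supports, and the gap becomes arbitrarily large. The proof of the next lemma is again an adaptation of the compactness argument from \cite{miller}. It does not use $\CH$.

\begin{lemma}\label{unbounded}
The poset $\PPP$ is $\sigma$-centered, and every unbounded subset of $\omega^\omega$ remains unbounded after forcing with it.
\end{lemma}
\begin{proof}
The \emph{type} of a separated state $a$ consists of $k_a$, $H_a$ and the sets $\{x\re k_a:x\in S_a\}$ and $\{x\re k_a:x\in L_a\}$. There are countably many types, and finitely many separated states of the same type have a common extension. So $\PPP$ is $\sigma$-centered.

Let $\dot{f}$ be a name for an element of $\omega^\omega$. We claim that for every type $\vartheta$ and every $n$ there exists $e_\vartheta(n)\in\omega$ such that no state of type $\vartheta$ forces $\dot{f}(n)>e_\vartheta(n)$. Otherwise, pick states $a_i$ of type $\vartheta$ forcing $\dot{f}(n)>i$. For each node $s$ in one of the two sets listed in $\vartheta$, let $x_i^s$ be the point of $S_{a_i}\cup L_{a_i}$ that extends $s$. By passing to a subsequence, we can assume that each sequence $\langle x_i^s:i\in\omega\rangle$ converges to some $x^s$, and that it is either constant or injective. Let $a$ be the state with the same first two coordinates as the $a_i$, such that $L_a$ consists of the $x^s$ that belong to every $L_{a_i}$, and $S_a$ consists of the remaining $x^s$.

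Let $b\leq a$ decide $\dot{f}(n)$. If the sequence corresponding to $s$ is injective, then $x^s\in S_a$, and for all large $i$ we have $x_i^s\notin S_b\cup L_b$ and $x_i^s\re k_b=x^s\re k_b$, hence $\Lab(x_i^s,a,b)=\varnothing$. It follows that $b+(S_{a_i},L_{a_i})$ is a common extension of $b$ and $a_i$ for all large $i$. This is impossible, so the claim holds.

Given an unbounded family, pick a member $u$ of it such that $u\not\leq^\ast e_\vartheta$ for all $\vartheta$. If a separated state of type $\vartheta$ forced $u(n)\leq\dot{f}(n)$ for all $n\geq n_0$, then we would have $u(n)\leq e_\vartheta(n)$ for all $n\geq n_0$. Hence $u\not\leq^\ast\dot{f}$ is forced.
\end{proof}

\begin{theorem}
Assume $\GCH$, and let $\lambda>\omega_1$ be regular. Then some ccc poset forces $\bbbb=\omega_1$ and $\cccc_\sigma=\cccc=\lambda$.
\end{theorem}
\begin{proof}
Perform a finite support iteration of length $\lambda$ of posets of the form $\PPP$. Since $\lambda^{<\lambda}=\lambda$, a bookkeeping argument allows us to take as $h_0$, at some stage, each partial function from $2^\omega$ to $2^\omega$ of size less than $\lambda$ in the final model. That model satisfies $\cccc=\lambda$, and it satisfies $\cccc_\sigma=\lambda$ by Lemma \ref{dense} and Lemma \ref{filter}.

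Fix an unbounded $\leq^\ast$-increasing sequence of length $\omega_1$ in the ground model. Judah and Shelah proved that if such a sequence is unbounded after every proper initial segment of a finite support iteration of ccc posets of limit length, then it is unbounded after the whole iteration (see \cite{jskm}). Together with Lemma \ref{unbounded}, this shows that $\bbbb=\omega_1$ in the final model.
\end{proof}

We do not know whether the same gap is possible between $\dddd$ and $\cccc_\sigma$. We also do not know whether the covering assumption in Theorem \ref{general} is needed, the first open case being $\kappa=\aleph_\omega$.

\begin{question}
Is $\dddd=\omega_1$ consistent with $\cccc_\sigma>\omega_2$?
\end{question}

\begin{question}
Can there be a universal space of size $\kappa$ when $\dddd\leq\kappa<\cccc$?
\end{question}

\end{document}
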